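\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Strichartz estimates without a parametrix]{Strichartz estimates under degenerate hyperbolic trapping, without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christianson's Strichartz estimates for Schr\"odinger waves in a single spherical harmonic eigenspace, on an $n$-dimensional warped product with a degenerately trapped hypersphere. After separation of variables, a bounded commutant due to Soffer gives a radial smoothing estimate which is uniform in the angular momentum. The Sobolev and H\"older inequalities turn this into the Strichartz estimates. For $n \geq 3$ the argument also removes the extra loss of $\beta>0$ derivatives in the original theorem.
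\end{abstract}

\maketitle

\section{Introduction}

Trapped geodesics slow the dispersion of Schr\"odinger waves, but they do not affect all dispersive estimates equally. Any trapping forces a loss in local smoothing \cite{Doi}. Strichartz estimates, on the other hand, can hold without loss when the trapped set is hyperbolic and thin \cite{BGH}, or when it lies in a negatively curved part of an asymptotically conic surface \cite{Zha}. These results do not cover \emph{degenerate} hyperbolic trapping. For a model family of manifolds with such trapping, Christianson and Wunsch \cite{CW} found the sharp polynomial loss in local smoothing, and Christianson \cite{Chr} proved Strichartz estimates for data in one spherical harmonic eigenspace.

The proof in \cite{Chr} separates variables and cuts the radial phase plane into logarithmically many regions. It constructs a WKB parametrix in each region, for times polynomially beyond the Ehrenfest time, and glues the resulting estimates together using \cite{CW}. Our aim is to replace all of this by one commutator computation. The angular momentum enters that computation only through a nonnegative term, which we discard. What remains controls just under half a \emph{radial} derivative, uniformly in the angular momentum. In one dimension this is enough to reach every $L^r$ with $r<\infty$, at the price of a spatial weight, and the volume form supplies that weight.

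The commutant is the hyperbolic tangent of the generator of dilations. It and the identities behind Lemmas \ref{L:kin} and \ref{L:pot} are due to Soffer \cite[Theorems 3.3 and 4.4, and Section 6]{Sof}, who used them to prove local decay for ``analytic repulsive'' potentials. We prove both lemmas in full. Earlier related ideas are Lavine's use of commutators for repulsive potentials \cite{Lav} and Kato's positive commutators of bounded functions \cite{Kat}. Smoothing estimates weighted by the dilation generator also appear in Mourre theory; see for example \cite{MY}. The passage from weighted smoothing to endpoint Strichartz estimates by a one-dimensional Sobolev inequality is in the spirit of Vilela's work on radial free waves \cite{Vil}. The separation of variables and the use of Sogge's bound follow \cite{Chr}. Our contribution is to observe that Soffer's commutant applies to this geometry and that the estimate it gives is enough for the whole theorem.

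To state the result, fix integers $n \geq 2$ and $m \geq 1$, and give $M = \R_x \times \Sph_\theta$ the metric
\[
dx^2 + A(x)^2 G_\theta, \qquad A(x) = (1+x^{2m})^{1/2m},
\]
where $G_\theta$ is the round metric. The volume form is $A^{n-1}\,dx\,d\theta$, and
\[
\Delta = A^{1-n}\partial_x A^{n-1} \partial_x + A^{-2}\Delta_{\Sph}.
\]
The hypersphere $x=0$ is trapped, and the trapping is degenerate for $m \geq 2$. Let $\HH_k$ be the space of spherical harmonics of order $k$, and $H_k$ the orthogonal projection onto it. We write $D_t = -i\partial_t$, $\jb{s} = (1+s^2)^{1/2}$ and $\jb{D_\theta} = (1-\Delta_{\Sph})^{1/2}$. A pair $(p,q)$ is \emph{admissible} if
\[
\frac2p + \frac nq = \frac n2, \qquad 2 \leq p \leq \infty, \qquad 2 \leq q<\infty .
\]
This is the range treated in \cite[Theorem 1 and Section 3.2]{Chr}. It includes the endpoint $p=2$ when $n \geq 3$.

\begin{theorem}\label{T:main}
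Let $(p,q)$ be admissible and let $T,\beta>0$. There is a constant $C$, independent of $k$, such that the solution of
\[
(D_t+\Delta)u = 0, \qquad u|_{t=0} = u_0 = H_k u_0 \in L^2(M)
\]
satisfies
\begin{equation}\label{E:main}
\|u\|_{L^p([0,T])L^q(M)} \leq C \, \big\| \jb{D_\theta}^{(n-2)/pn+\beta} u_0 \big\|_{L^2(M)} .
\end{equation}
If $n \geq 3$, this also holds with $\beta=0$.
\end{theorem}

\begin{remark}
For $m \geq 2$ and $\beta>0$ this is the main theorem of \cite{Chr}. That paper anticipates that $\beta$ can be removed. Theorem \ref{T:main} confirms this for $n\geq3$; we do not remove $\beta$ for $n=2$.

Apart from textbook facts, we quote only two results: Sogge's bound \eqref{E:sogge} on the round sphere and, for $n=2$, the Strichartz estimate \eqref{E:free} for the free equation on the line. Neither involves the trapping on $M$.
\end{remark}

\section{Reduction to one dimension}

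From now on $D = -i\partial_x$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R)$, the latter linear in its first argument, and $L^p_TL^q$ for $L^p([0,T];L^q(\R))$. Constants may depend on $n$, $m$, $T$ and the exponents, but never on $k$ or on the parameters $\lambda$ and $\tau$ introduced below.

Multiplication by $A^{(n-1)/2}$ is unitary from $L^2(M)$ to $L^2(dx\,d\theta)$. On functions with values in $\HH_k$, it conjugates $-\Delta$ to
\[
P = D^2 + \lambda^2A^{-2} + V_1, \qquad \lambda^2 = k(k+n-2),
\]
where
\[
V_1 = \frac{n-1}{2}\,\frac{A''}{A} + \frac{(n-1)(n-3)}{4}\,\frac{(A')^2}{A^2}.
\]
The function $V_1$ is real, bounded and independent of $\lambda$, and $P$ is self-adjoint with domain $H^2(\R)$. The theorem reduces to the following weighted estimate on the line.

\begin{proposition}\label{P:line}
Let $(p,q)$ be admissible and put
\[
\rho = (n-1)\Big(\frac12-\frac1q\Big) = \frac{2(n-1)}{np}.
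\]
Let $\beta=0$ if $n\geq3$, and let $\beta>0$ if $n=2$. Then for all $\lambda \geq 0$ and $f \in L^2(\R)$,
\[
\|A^{-\rho}e^{itP}f\|_{L^p_TL^q} \leq C\jb{\lambda}^{\beta}\|f\| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Proposition \ref{P:line}]
For $n\geq3$, Sogge's bound \cite{Sog} states that
\begin{equation}\label{E:sogge}
\|Y\|_{L^{2n/(n-2)}(\Sph)} \leq C\jb{\lambda}^{(n-2)/2n}\|Y\|_{L^2(\Sph)}, \qquad Y\in\HH_k .
\end{equation}
H\"older's inequality between this norm and $L^2$, with weights $2/p$ and $1-2/p$, gives
\begin{equation}\label{E:sphere}
\|Y\|_{L^q(\Sph)} \leq C\jb{\lambda}^{(n-2)/pn}\|Y\|_{L^2(\Sph)}, \qquad Y\in\HH_k .
\end{equation}
For $n=2$, \eqref{E:sphere} holds because $\HH_k$ is spanned by $e^{\pm ik\theta}$.

Choose an orthonormal basis $(Y_l)$ of $\HH_k$ and write $A^{(n-1)/2}u_0 = \sum_l f_l(x)Y_l(\theta)$. Then $A^{(n-1)/2}u = \sum_l v_lY_l$ with $v_l = e^{itP}f_l$, and so
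\[
\|u(t)\|_{L^q(M)} = \Big\|\sum_l A^{-\rho}v_l(t)\,Y_l\Big\|_{L^q(dx\,d\theta)} .
\]
We apply \eqref{E:sphere} for each $(t,x)$, and then the triangle inequality in $L^{p/2}_TL^{q/2}$:
\begin{align*}
\|u\|^2_{L^p([0,T])L^q(M)}
&\leq C\jb{\lambda}^{2(n-2)/pn}\Big\|\sum_l|A^{-\rho}v_l|^2\Big\|_{L^{p/2}_TL^{q/2}} \\
&\leq C\jb{\lambda}^{2(n-2)/pn}\sum_l\|A^{-\rho}v_l\|^2_{L^p_TL^q}
\leq C\jb{\lambda}^{2(n-2)/pn+2\beta}\sum_l\|f_l\|^2 .
\end{align*}
Since $\sum_l\|f_l\|^2=\|u_0\|^2_{L^2(M)}$ and $\jb{D_\theta}=\jb{\lambda}$ on $\HH_k$, this is \eqref{E:main}.
\end{proof}

\section{Weighted Strichartz estimates}

In this section we deduce Proposition \ref{P:line} from a smoothing estimate, which is proved in Section \ref{S:comm}.

\subsection{The smoothing estimate}

Let $\Lambda = \frac12(xD+Dx)$ be the self-adjoint generator of the dilation group on $L^2(\R)$:
\[
(e^{is\Lambda}f)(x) = e^{s/2}f(e^sx), \qquad s \in \R.
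\]
This group acts separately on the two half-lines. On each of them, the unitary substitution $f\mapsto e^{y/2}f(\pm e^y)$ turns dilations into translations, and hence turns $\Lambda$ into $D_y = -i\partial_y$ on $L^2(\R_y)$.

\begin{proposition}\label{P:smooth}
Let $a>1/2$. For all $\lambda\geq0$ and $f\in H^2(\R)$,
\[
\int_0^T\|\jb{\Lambda}^{-a}De^{itP}f\|^2\,dt \leq C\|f\|^2 .
\]
\end{proposition}

\subsection{The endpoint estimate}

The next lemma is Sobolev's inequality in the variable $y=\log|x|$.

\begin{lemma}\label{L:sob}
Let $2\leq r<\infty$ and $a=\frac12+\frac1r$. For $f\in H^1(\R)$,
\[
\|A^{-a}f\|_{L^r} \leq C\big(\|\jb{\Lambda}^{-a}Df\|+\|f\|\big).
\]
\end{lemma}

\begin{proof}
Set $F(y)=e^{y/2}f'(e^y)$, which is in $L^2(\R)$, and
\[
h(y) = e^{-y/2}\big(f(e^y)-f(0)\big) = \int_{-\infty}^ye^{-(y-y')/2}F(y')\,dy' .
\]
Then $\hat h(\eta)=(\frac12+i\eta)^{-1}\hat F(\eta)$. As $1-a=\frac12-\frac1r$, we have the Sobolev embedding $H^{1-a}(\R)\subset L^r(\R)$. Therefore
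\begin{align*}
\|x^{-a}(f-f(0))\|_{L^r(0,\infty)} = \|h\|_{L^r} &\leq C\|\jb{D_y}^{1-a}h\| \\
&\leq C\|\jb{D_y}^{-a}F\| = C\|\jb{\Lambda}^{-a}Df\|_{L^2(0,\infty)} .
\end{align*}
The same argument applies on $x<0$, so
\[
N := \big\||x|^{-a}(f-f(0))\big\|_{L^r(\R)} \leq C\|\jb{\Lambda}^{-a}Df\| .
\]
Next,
\[
|f(0)| \leq \|f\|_{L^2(0,1)}+\|f-f(0)\|_{L^2(0,1)} \leq \|f\|+N .
\]
Finally, $A\geq \max(1,|x|)$ and $ar>1$. Hence $A^{-a}\in L^r$, and $\|A^{-a}f\|_{L^r}\leq N+C|f(0)|$.
\end{proof}

Apply the lemma to $v(t)=e^{itP}f$, and use Proposition \ref{P:smooth} together with $\|v(t)\|=\|f\|$. This gives
\begin{equation}\label{E:end}
\|A^{-1/2-1/r}v\|_{L^2_TL^r} \leq C\|f\|, \qquad 2\leq r<\infty,
\end{equation}
first for $f\in H^2$ and then, by density, for $f\in L^2$.

\subsection{Proof of Proposition \ref{P:line}}

Let $v=e^{itP}f$.

Suppose first that $n\geq3$, and take $r=2n/(n-2)$. Then $\frac12+\frac1r=\frac{n-1}{n}$, so \eqref{E:end} is exactly the case $p=2$. For general $p$, H\"older's inequality gives
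\[
\|A^{-\rho}v\|_{L^p_TL^q} \leq \|v\|_{L^\infty_TL^2}^{1-2/p}\,\|A^{-(n-1)/n}v\|_{L^2_TL^r}^{2/p} \leq C\|f\| .
\]

Now let $n=2$, so that $p>2$ and $\rho=\frac1p=\frac12-\frac1q$. The same argument would require $r=\infty$. We take $r$ large instead, and make up the difference with a small power of a crude bound. The free Strichartz estimate on the line (see \cite{KT}) is
\begin{equation}\label{E:free}
\|e^{itD^2}f\|_{L^4(\R;L^\infty(\R))} \leq C\|f\| .
\end{equation}
By Duhamel's formula and Minkowski's inequality, it implies
\begin{equation}\label{E:crude}
\|v\|_{L^4_TL^\infty} \leq C\|f\|+C\int_0^T\|(\lambda^2A^{-2}+V_1)v(t)\|\,dt \leq C\jb{\lambda}^2\|f\| .
\end{equation}
Put
\[
\alpha_1=\frac{2r}{p(r+2)}, \qquad \alpha_2=\frac{8}{p(r+2)}, \qquad \alpha_0=1-\alpha_1-\alpha_2 .
\]
As $r\to\infty$ we have $\alpha_2\to0$ and $\alpha_0\to1-2/p>0$. We may therefore fix $r$ with $\alpha_0>0$ and $2\alpha_2\leq\beta$. These exponents satisfy
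\[
\Big(\frac12+\frac1r\Big)\alpha_1=\rho, \qquad \frac{\alpha_1}{2}+\frac{\alpha_2}{4}=\frac1p, \qquad \frac{\alpha_0}{2}+\frac{\alpha_1}{r}=\frac1q .
\]
Hence H\"older's inequality, \eqref{E:end} and \eqref{E:crude} give
\[
\|A^{-\rho}v\|_{L^p_TL^q} \leq \|v\|_{L^\infty_TL^2}^{\alpha_0}\,\|A^{-1/2-1/r}v\|_{L^2_TL^r}^{\alpha_1}\,\|v\|_{L^4_TL^\infty}^{\alpha_2} \leq C\jb{\lambda}^{\beta}\|f\| . \qed
\]

\section{The commutator}\label{S:comm}

Only Proposition \ref{P:smooth} is left to prove. The guiding fact is that $x\xi$, the symbol of $\Lambda$, increases along the Hamiltonian flow of $\xi^2+\lambda^2A^{-2}$, whatever the value of $\lambda$. We use a bounded increasing function of $\Lambda$ for which this monotonicity holds exactly at the level of operators. For $\tau\in\R$, set
\[
\gamma=\frac{\pi}{4m}, \qquad b(\eta)=\tanh\big(\gamma(\eta-\tau)\big), \qquad B=b(\Lambda).
\]
The operator $B$ is self-adjoint, and its norm is at most $1$.

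\subsection{The kinetic term}

Let $\Pi_\tau$ be the spectral projection of $\Lambda$ on $[\tau-1,\tau+1]$.

\begin{lemma}\label{L:kin}
There is $c>0$, depending only on $m$, such that
\[
\im(D^2f,Bf)\geq c\,\|\Pi_\tau Df\|^2, \qquad f\in H^2(\R).
\]
\end{lemma}

\begin{proof}
We claim that $Bf\in H^1$ and
\begin{equation}\label{E:shift}
DBf=b(\Lambda-i)Df .
\end{equation}
The function $b$ is holomorphic for $|\im\eta|<2m$ and bounded for $|\im\eta|\leq3/2$. For $0<\epsilon<1$ let $b_\epsilon(\eta)=e^{-\epsilon\eta^2}b(\eta)$. Shifting the contour in its Fourier transform shows that
\[
b_\epsilon(\eta)=\int_\R\kappa_\epsilon(s)e^{is\eta}\,ds \quad\text{for } |\im\eta|\leq1, \qquad \text{with } |\kappa_\epsilon(s)|\leq C_{\epsilon}e^{-3|s|/2}.
\]
Since $De^{is\Lambda}f=e^se^{is\Lambda}Df$, it follows that $Db_\epsilon(\Lambda)f=b_\epsilon(\Lambda-i)Df$. As $\epsilon\to0$, $b_\epsilon\to b$ pointwise and boundedly on $\R$ and on $\R-i$. The spectral theorem and the closedness of $D$ now give \eqref{E:shift}.

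Taking the adjoint of $b(\Lambda-i)$, we obtain $(D^2f,Bf)=(b(\Lambda+i)Df,Df)$. For real $\eta$,
\[
\im b(\eta+i)=\frac{\sin2\gamma}{\cosh\big(2\gamma(\eta-\tau)\big)+\cos2\gamma}.
\]
This is positive everywhere, and for $|\eta-\tau|\leq1$ it is at least $c=\sin2\gamma/(\cosh2\gamma+1)$.
\end{proof}

\subsection{The potential term}

\begin{lemma}\label{L:pot}
For every $f\in L^2(\R)$ we have $\im(A^{-2}f,Bf)\geq0$.
\end{lemma}

\begin{proof}
Let $w=\frac12\sech(\gamma(\Lambda-\tau))f$. This lies in the domain of $e^{\gamma|\Lambda|}$, so we may define $w_\pm=e^{\pm\gamma(\Lambda-\tau)}w$. Then $f=w_++w_-$ and $Bf=w_+-w_-$. Since $A^{-2}$ is real,
\begin{equation}\label{E:cross}
\im(A^{-2}f,Bf)=2\im(A^{-2}w_-,w_+)=2\im(A^{-2}e^{-\gamma\Lambda}w,e^{\gamma\Lambda}w).
\end{equation}
For real $z$, a change of variables gives
\[
(A^{-2}e^{iz\Lambda}w,e^{i\bar z\Lambda}w)=\int_\R\big(1+e^{-2mz}x^{2m}\big)^{-1/m}|w(x)|^2\,dx .
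\]
Both sides are continuous on the strip $|\im z|\leq\gamma$ and holomorphic in its interior. For the left side this follows from the spectral theorem. For the right side, where we take the principal branch, it follows because $1+e^{-2mz}x^{2m}$ has real part at least $1$ on the strip. The identity therefore holds at $z=i\gamma$, where $e^{-2mz}=-i$. With \eqref{E:cross}, this yields
\[
\im(A^{-2}f,Bf)=2\int_\R\im\big[(1-ix^{2m})^{-1/m}\big]\,|w(x)|^2\,dx .
\]
The argument of $(1-ix^{2m})^{-1/m}$ lies in $[0,\pi/2m)$, so the integrand is nonnegative.
\end{proof}

\subsection{Proof of Proposition \ref{P:smooth}}

Let $f\in H^2$ and $v=e^{itP}f$, so that $v\in C(\R;H^2)\cap C^1(\R;L^2)$. By Lemmas \ref{L:kin} and \ref{L:pot},
\[
-\frac12\frac{d}{dt}(v,Bv)=\im(Pv,Bv)\geq c\,\|\Pi_\tau Dv\|^2-\|V_1\|_{L^\infty}\|f\|^2 .
\]
Since $|(v,Bv)|\leq\|f\|^2$, integration in time gives
\[
c\int_0^T\|\Pi_\tau Dv\|^2\,dt\leq\big(1+T\|V_1\|_{L^\infty}\big)\|f\|^2
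\]
for all $\lambda$ and $\tau$. Multiply by $\jb{\tau}^{-2a}$, which is integrable because $a>1/2$, and integrate in $\tau$. The proposition follows from the spectral theorem and the inequality
\[
\jb{\eta}^{-2a}\leq C\int_{\eta-1}^{\eta+1}\jb{\tau}^{-2a}\,d\tau, \qquad \eta\in\R .
\]
This completes the proof of Theorem \ref{T:main}. \qed

\end{document}
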